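\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem*{teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{One-dependent processes and countable Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stationary one-dependent process with finitely many values which
is not a function of any stationary Markov chain with countably many states.
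This answers a question of de Valk, in the form left open by Holroyd and
Liggett. We also prove that every finitary coding of this process from
independent variables has infinite mean coding radius, and that the tail bound
$O(1/r)$, which holds for all one-dependent processes, is the best possible.
\end{abstract}

\maketitle

\section{Introduction}
The objects of this paper are the stationary processes $X=(X_i)_{i\in\ZZ}$,
with values in an alphabet $A$, whose cylinder probabilities satisfy
\begin{equation}\label{dep}
\sum_{a\in A}P(uav)=P(u)P(v)
\end{equation}
for all words $u,v$. Here $P(x)=\PP(X_1\cdots X_n=x)$ for $x\in A^n$. Condition
\eqref{dep} says that $(X_i)_{i<0}$ and $(X_i)_{i>0}$ are independent, and such
a process is called {\em one-dependent}. The alphabet will always be
{\em finite}. We ask whether these processes can be generated by a Markov
chain, or computed efficiently from independent variables.

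The simplest instances are the {\em two-block factors} $X_i=f(U_i,U_{i+1})$ of
an i.i.d.\ sequence $U$. Aaronson, Gilat, Keane and de Valk showed in
\cite{AGKV} that there are others, and Burton, Goulet and Meester found in
\cite{BGM} an example which is not a block factor of any length. The latter is
still a function of a Markov chain with finitely many states.

De Valk asked whether every one-dependent process is a function of a Markov
chain (Problem 8 of \cite{dV}, as quoted in \cite{HL}). Holroyd and Liggett
constructed in \cite{HL} a one-dependent proper colouring of $\ZZ$, and by a
result of Schramm no such colouring is a function of a finite chain. They
pointed out that the case of countable chains remains open. Colourings do not
give an obstruction in this case, because Holroyd, Hutchcroft and Levy later
found one-dependent colourings which are functions of countable chains
(see \cite{HHL}).

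Our first result (Theorem \ref{markov} below) gives a negative answer to the
question of de Valk for countable chains.

Our second result concerns {\em finitary factors}, that is, codings of $X$ from
an i.i.d.\ sequence $U$ in which $X_0$ is computed from $U_{-R},\dots,U_R$ for a
random finite {\em coding radius} $R$. Every finitely dependent process admits
such a coding. This is due to Smorodinsky on $\ZZ$ and to Spinka on transitive
amenable graphs (see \cite{Sm,Sp}, and \cite{H1} for the colouring of
\cite{HL}). The codings of \cite{H1,Sp} have infinite mean radius, whereas the
colourings of \cite{HHL} have codings with exponential tails; see the discussion
in \cite{H2}. As far as we know, no finitely dependent process on $\ZZ$ with
finitely many values was known for which exponential tails are impossible. In
Theorem \ref{radius} we show that even a finite mean may be impossible.

A single process has both properties. More precisely, we prove the following
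\begin{teo}
Let $\varepsilon:\NN\to(0,\infty)$ be any function tending to zero. There is a
stationary one-dependent process $X$ with finitely many values such that:
\begin{enumerate}
\item[\rm(i)] $X$ is not a function of any stationary Markov chain with
countably many states;
\item[\rm(ii)] in every representation of $X$ as a finitary factor of an
i.i.d.\ sequence we have $\EE R=\infty$, and $\PP(R>r)\geq\varepsilon(r)/r$ for
infinitely many $r$.
\end{enumerate}
\end{teo}
In (ii) the i.i.d.\ variables need not be discrete. The rate is sharp, since
every one-dependent process has a coding with $\PP(R>r)\leq2/(r+1)$
(Proposition \ref{upper}).

The process is a perturbation of the uniform i.i.d.\ sequence. For each length
$L$ in a suitable set, we choose at random a small set of words of length $L$,
and we lower their probabilities by a proportion of order $\delta$, preserving
\eqref{dep}. A mechanism which loses its memory in the middle of a word cannot
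recognize such a set. So any mechanism which generates $X$ has to keep its
memory for a time of order $L$, with frequency at least of order $\delta/L$.
This contributes an amount of order $\delta$ to a mean return time, or to the
mean coding radius. The main point is that the sum of these contributions can
diverge while all the probabilities stay positive, because only a few of the
chosen words can occur at the same place.

The paper is organized as follows. Section 2 contains the definitions and two
standard lemmas. In Section 3 we describe the perturbation, and in Section 4 we
choose the sets of words. Section 5 is devoted to the construction of $X$. We
prove (i) in Section 6 and (ii) in Section 7. In Section 8 we give some
consequences.

\section{Preliminaries}
Let $x$ be a word of length $|x|=n$ and let $I\subset[1,n]$ be an interval of
integers. We denote by $x_I$ the subword in the positions $I$, and by $x_{<I}$
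and $x_{>I}$ the subwords which precede and follow it. If $x$ is not empty, $x'$
is the word obtained by deleting its last letter. We write $d(x,y)$ for the
Hamming distance between two words of the same length. If $S\subset A^L$, then
$S^n\subset A^{nL}$ is the set of concatenations of $n$ words of $S$. The
probability of a set of words of the same length is the sum of their
probabilities.

\subsection{Markov chains}
\begin{definition}
A process $X$ is a {\em function of a countable Markov chain} if it has the law
of $(g(Y_i))_{i\in\ZZ}$, where $Y$ is a stationary Markov chain with at most
countably many states and $g$ is a map from the states to $A$.
\end{definition}

\begin{example}
A two-block factor of a countably valued i.i.d.\ sequence has this form, with
$Y_i=(U_i,U_{i+1})$. In the same way, by enlarging the state space, one sees
that the definition covers chains of any finite order, and letters which are
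emitted at random according to the current state.
\end{example}

We recall the inequality of Kac for return times.
\begin{lemma}\label{kac}
Let $Y$ be a stationary sequence and $s$ a state with $\pi_s=\PP(Y_0=s)>0$. Let
$T=\min\{t\geq1:Y_t=s\}$. Then $\EE(T\mid Y_0=s)\leq1/\pi_s$.
\end{lemma}
\begin{proof}
For $t\geq0$ the events $\{Y_{-t}=s,\ Y_i\neq s\text{ for }-t<i\leq0\}$ are
disjoint, and their probabilities are $\pi_s\,\PP(T>t\mid Y_0=s)$.
\end{proof}

\subsection{Finitary factors}
Let $U=(U_i)_{i\in\ZZ}$ be an i.i.d.\ sequence with values in a standard Borel
space, and let $\theta$ be the shift.
\begin{definition}\label{fin}
A process $X_i=\Phi(\theta^iU)$ is a {\em finitary factor} of $U$ with
{\em coding radius} $R=R(U)\in\NN$ if, for every $r\in\NN$ and $a\in A$, the
event $\{R\leq r,\ X_0=a\}$ is determined by $U_{-r},\dots,U_r$ up to a null
set. We put $R_i=R(\theta^iU)$.
\end{definition}
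The usual coding radius, namely the least $r$ such that $U_{-r},\dots,U_r$
determine $X_0$, has this property.

We will use the following case of the Lov\'asz local lemma (apply Lemma 5.1.1 of
\cite{AS} with all parameters equal to $2q$).
\begin{lemma}\label{lll}
Let $E_1,\dots,E_n$ be events of probability $1-q$, with $q\leq1/8$. Assume that
each $E_b$ is independent of the family $\{E_c:|b-c|\geq2\}$. Then
\[\PP(E_1\cap\dots\cap E_n)\geq(1-2q)^n\geq e^{-4qn}.\]
\end{lemma}

\section{One-dependent processes and weights}
In the construction we use the constants
\[|A|=m=2^{20},\qquad\lambda=\frac{2}{m-1}.\]
As in \cite{AGKV}, we first write down a solution of \eqref{dep} and then prove
that it is positive.

We call {\em weight} a real function $\kappa$ on the words of length at least
$2$ such that $\sum_{a\in A}\kappa(uav)=0$ for all $u,v$ which are not both
empty. Given a weight, we put
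\begin{equation}\label{Z}
Z(x)=\sum_{\mathcal I}\ \prod_{I\in\mathcal I}\kappa(x_I),
\end{equation}
where $\mathcal I$ runs over the families of pairwise disjoint subintervals of
$[1,|x|]$ of length at least $2$. The empty family contributes $1$. This is the
usual expansion of moments in terms of Boolean cumulants (see \cite{SW}).

If $x=uav$, and $i$ is the position of the letter $a$, then
\begin{equation}\label{split}
Z(x)=Z(u)Z(v)+\sum_{I\ni i}Z(x_{<I})\,\kappa(x_I)\,Z(x_{>I}).
\end{equation}
If $x=uv$, the same formula holds with the sum taken over the intervals which
meet both $u$ and $v$.

\begin{lemma}\label{process}
If $Z\geq0$, then $P(x)=m^{-|x|}Z(x)$ defines a stationary one-dependent
process.
\end{lemma}
\begin{proof}
Summing \eqref{split} over $a$ we get $\sum_aZ(uav)=mZ(u)Z(v)$, which is
\eqref{dep}. The cases in which $u$ or $v$ is empty are the consistency
conditions for a stationary process.
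\end{proof}

Let $\gamma$ be a non-negative function on the words of length at least $2$. We
associate to it the function
\begin{equation}\label{kappa}
\kappa(y)=-\sum_{|x|=|y|}\gamma(x)\,Z(x')\Bigl(\frac{-1}{m-1}\Bigr)^{d(x,y)}.
\end{equation}
Since $x'$ is shorter than $y$, formulas \eqref{Z} and \eqref{kappa} define
$\kappa$ and $Z$ by recursion on the length. Each summand of \eqref{kappa} has
sum zero over any one letter of $y$, hence $\kappa$ is a weight.

\begin{definition}
We say that $\gamma$ is {\em sparse} if, for every word $y$ and every position
$i$ of $y$,
\begin{equation}\label{sparse}
\sum_{I\ni i}W(y_I)\leq\frac1{12},\qquad\text{where}\quad
W(z)=\sum_{|x|=|z|}\gamma(x)\lambda^{d(x,z)}.
\end{equation}
\end{definition}

\begin{lemma}\label{positive}
Assume that $\gamma$ is sparse. Then $Z>0$, and whenever $x=uv$ or $x=uav$ with
$a\in A$, we have
\begin{equation}\label{dist}
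\tfrac34\,Z(u)Z(v)\leq Z(x)\leq\tfrac54\,Z(u)Z(v).
\end{equation}
\end{lemma}
\begin{proof}
We argue by induction on $n=|x|$, the case $n=0$ being trivial. By the
induction hypothesis, changing one letter in a word of length less than $n$
multiplies $Z$ by at most $5/3<2$. Hence
\begin{equation}\label{lip}
Z(z')\leq2^{d(z,y)}Z(y')\qquad\text{if }|z|=|y|\leq n,
\end{equation}
and \eqref{kappa} gives $|\kappa(y)|\leq W(y)Z(y')$ for $|y|\leq n$.

Let $x=uav$, or let $x=uv$ with $u,v$ not empty; in the remaining cases there
is nothing to prove. Consider an interval $I$ in the sum \eqref{split}. Write
$u=x_{<I}u_1$ and $v=v_1x_{>I}$, so that $x_I$ is $u_1av_1$ or $u_1v_1$. If
$v_1$ is empty, then $(x_I)'=u_1$. Otherwise the induction hypothesis gives
$Z((x_I)')\leq\frac54Z(u_1)Z(v_1')$ and $Z(v_1')\leq\frac43Z(v_1)$. In both cases
\[Z((x_I)')\leq\tfrac53Z(u_1)Z(v_1).\]
Moreover $Z(x_{<I})Z(u_1)\leq\frac43Z(u)$ and $Z(v_1)Z(x_{>I})\leq\frac43Z(v)$.
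Since $\frac53\cdot\frac{16}9<3$, we obtain
\[Z(x_{<I})\,|\kappa(x_I)|\,Z(x_{>I})\leq3\,W(x_I)\,Z(u)Z(v).\]
All the intervals in the sum have a position in common. Hence \eqref{sparse}
gives $|Z(x)-Z(u)Z(v)|\leq\frac14Z(u)Z(v)$. This proves \eqref{dist}, and the
decomposition $x=x'a$ shows that $Z(x)>0$.
\end{proof}

Thus a sparse function $\gamma$ defines a one-dependent process, whose cylinder
probabilities we denote by $P_\gamma$. By \eqref{dist} they satisfy
\begin{equation}\label{entropy}
P_\gamma(xa)\leq2^{-19}P_\gamma(x),\qquad\text{hence}\qquad
P_\gamma(x)\leq2^{-19|x|}.
\end{equation}
The next result shows that the words in the support of $\gamma$ become less
likely.

\begin{proposition}\label{damp}
Let $S\subset A^L$, $n\geq1$ and $\delta>0$. Let $\gamma$ be a sparse function
which equals $\delta\one_S$ on $A^L$ and vanishes on the words with length in
$(L,nL]$. Assume that for every word $y$ and every position $i$
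\begin{equation}\label{side}
\sum_{I\ni i,\ |I|=L}\ \ \sum_{z\in S\setminus\{y_I\}}\lambda^{d(z,y_I)}\leq\frac18.
\end{equation}
Let $\gamma_0$ be equal to $\gamma$ on the words shorter than $L$, and zero
elsewhere. Then
\[P_\gamma(x)\leq e^{-\delta n/4}P_{\gamma_0}(x)\qquad\text{for all }x\in S^n.\]
\end{proposition}
\begin{proof}
For $0\leq t\leq1$ the function $\gamma_0+t\delta\one_S$ is sparse. Let $Z_t$ be
the corresponding function \eqref{Z}. Its weight equals $\kappa$ on the words
shorter than $L$, equals $t\kappa$ on $A^L$, and vanishes on longer words. In
particular $Z_t=Z$ on the words shorter than $L$, and $Z_1(x)=Z(x)$. By
differentiating \eqref{Z} we get
\[\frac{d}{dt}\log Z_t(x)=\sum_{|I|=L}\rho_I\,\frac{\kappa(x_I)}{Z((x_I)')},
\qquad
\rho_I=\frac{Z_t(x_{<I})\,Z_t((x_I)')\,Z_t(x_{>I})}{Z_t(x)}.\]
Two applications of \eqref{dist} give $\frac12\leq\rho_I\leq2$. By
\eqref{kappa} and \eqref{lip}, for $y\in A^L$ we have
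\[\frac{\kappa(y)}{Z(y')}\leq-\delta\one_S(y)+
\delta\sum_{z\in S\setminus\{y\}}\lambda^{d(z,y)}.\]
There are at least $n$ intervals $I$ with $x_I\in S$. Every interval of length
$L$ in $[1,nL]$ contains one of the $n$ positions $L,2L,\dots,nL$, to each of
which we apply \eqref{side}. Therefore
\[\frac{d}{dt}\log Z_t(x)\leq-\frac{\delta n}2+\frac{2\delta n}8=-\frac{\delta n}4,\]
and it suffices to integrate from $0$ to $1$.
\end{proof}

\section{Random sets of words}
In this section we choose the set $S$ for a single length $L$. Notice that, for
$\rho\geq1$, at most $(mL)^\rho$ words lie within distance $\rho$ of a given word
of length at most $L$.

We call $x\in A^L$ {\em almost periodic} if, for some $1\leq s\leq L/2$, we have
$x_l\neq x_{l+s}$ for at most $2\sqrt L$ indices $l\in[1,L-s]$. Such a word is
determined by $s$, by its first $s$ letters and by the list of the exceptions.
So the number of almost periodic words is at most
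\begin{equation}\label{periodic}
L\,(mL)^{2\sqrt L}\,2^{10L}.
\end{equation}

Given a real function $F$ on $A^L$, we denote by $\|F\|_t$ the Euclidean operator
norm of the matrix $(F(uv))$, with $u\in A^t$ and $v\in A^{L-t}$. Property (d)
below is a form of the fact that a random function is a two-source extractor,
which goes back to Chor and Goldreich (see \cite{CG}).

\begin{proposition}\label{random}
For every $n\geq1$ there is $L_0(n)$ with the following property. Let
$L\geq L_0(n)$, let $G\subset A^L$ contain no almost periodic word, and let
$\gamma_0$ be sparse. Then there is $S\subset G$ such that:
\begin{enumerate}
\item[\rm(a)] $|S|\leq10\cdot2^{18L}$;
\item[\rm(b)] for every word $y$ and every position $i$, there are at most $40$
pairs $(I,x)$ with $i\in I$, $|I|=L$, $x\in S$ and $d(x,y_I)\leq\sqrt L$;
\item[\rm(c)] for every $y\in A^L$, the sum of $\lambda^{d(x,y)}$ over the words
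$x\in S$ with $d(x,y)>\sqrt L$ is at most $L^{-2}$;
\item[\rm(d)] the function $F=4^L\one_S-\one_G$ satisfies
$\|F\|_t\leq L\,2^{9L}$ for $2L/5\leq t\leq3L/5$;
\item[\rm(e)] $P_{\gamma_0}(S^n)\leq20\cdot4^{-nL}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We put each word of $G$ in $S$ independently with probability $p=4^{-L}$. We
show that, for large $L$, each of the five properties fails with probability at
most $1/10$. All the estimates are uniform in $G$ and $\gamma_0$.

(a) We have $\EE|S|\leq pm^L=2^{18L}$, and we apply Markov's inequality.

(b) It suffices to consider words $y$ of length $2L$. For a given $y$, at most
$2L(mL)^{\sqrt L}$ words of length $L$ are within distance $\sqrt L$ of a subword
of $y$. The probability that, for some $y$, the set $S$ contains $21$ of them is
at most
\[2^{40L}\bigl(2L(mL)^{\sqrt L}\bigr)^{21}\,2^{-42L},\]
which tends to zero. So we may assume that at most $20$ words $x$ appear in the
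pairs $(I,x)$. Suppose that the same $x$ appears with three intervals containing
$i$. Two of them differ by a translation of length $s\leq L/2$, and comparing
$x$ with $y$ on their intersection we see that $x$ is almost periodic. This is
impossible, hence there are at most $40$ pairs.

(c) Fix $y$, let $\Sigma$ be the sum in question and put
$h=\lambda^{-\sqrt L}$. Each term of $h\Sigma$ is at most $1$, and
$\sum_{x\in A^L}\lambda^{d(x,y)}=3^L$. Since $e^w\leq1+2w$ on $[0,1]$, for large
$L$ we get
\[\EE\,e^{h\Sigma}\leq\exp(2hp\,3^L)\leq e.\]
Thus (c) fails with probability at most $m^L\exp(1-hL^{-2})$, which tends to
zero.

(d) The variables $F(x)$ are independent and centred, with $\EE F(x)^2\leq p^{-1}$
and $\EE F(x)^4\leq p^{-3}$. We have
\[\|F\|_t^4\leq\sum_{u_1,u_2,v_1,v_2}F(u_1v_1)F(u_1v_2)F(u_2v_1)F(u_2v_2),\]
since the right hand side is the sum of the fourth powers of the singular
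values. A term has mean zero unless $u_1=u_2$ or $v_1=v_2$. Hence
\[\EE\|F\|_t^4\leq m^L(m^t+m^{L-t})p^{-2}+m^Lp^{-3}\leq3\cdot2^{36L}.\]
Summing over $t$, we see that (d) fails with probability at most $3L^{-3}$.

(e) Cut a word $x\in A^{nL}$ into $n$ blocks of length $L$, and let $D(x)$ be the
number of distinct blocks. The probability that $x\in S^n$ is at most
$p^{D(x)}$. By \eqref{entropy}, under $P_{\gamma_0}$ and given the previous
blocks, a block repeats one of them with probability at most $n2^{-19L}$.
Therefore, for large $L$,
\[\EE\,P_{\gamma_0}(S^n)\leq\sum_xP_{\gamma_0}(x)\,p^{D(x)}
\leq(p+n2^{-19L})^n\leq2p^n,\]
and we conclude again by Markov's inequality.
\end{proof}

\section{The construction}\label{construction}
We fix a function $\varepsilon:\NN\to(0,\infty)$ tending to zero. For $k\geq1$ we
put
\[\delta_k=2^{-k-11},\qquad n_k=4^k,\qquad
\Lambda_k=\{(100\,n_k)^jM_k:\ 1\leq j\leq2^k\},\]
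where the integers $M_k$ are chosen one after the other, so large that:
\begin{enumerate}
\item[(M1)] $M_k\geq L_0(n_k)$ and, if $k\geq2$, $M_k>n_{k-1}\max\Lambda_{k-1}$;
\item[(M2)] $(1+1/M_k)^{n_k}-1\leq e^{-\delta_kn_k/4}$;
\item[(M3)] $10\cdot2^k\,L\,(mL)^{2\sqrt L}\,2^{-M_k}\leq L^{-10}$ for all
$L\in\Lambda_k$;
\item[(M4)] $\varepsilon(r)\leq\delta_k/2000$ for all $r\geq M_k$.
\end{enumerate}
Condition (M3) holds for large $M_k$ because the ratios $L/M_k$ are bounded in
terms of $k$. Let $\Lambda=\bigcup_k\Lambda_k$. Every element of $\Lambda$ is a
multiple of $100$, and is at least $100$ times the previous one. We have
\begin{equation}\label{sums}
\sum_k\delta_k=2^{-11},\qquad\sum_k|\Lambda_k|\,\delta_k=\infty,\qquad
\delta_kn_k\to\infty.
\end{equation}
If $L\in\Lambda$, the {\em core} of a word (or of an interval) of length $L$ is
what remains after deleting its first $L/100$ and its last $L/100$ positions.

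We define sets $S_L\subset G_L\subset A^L$ for $L\in\Lambda$, in increasing order
of $L$. The function $\gamma$ will be equal to $\delta_k$ on $S_L$ for
$L\in\Lambda_k$, and zero on all other words. Let $L\in\Lambda_k$, and let
$\gamma_{<L}$ be the function which equals $\gamma$ on the words shorter than $L$
and vanishes elsewhere. It is determined by the previous choices.
\begin{itemize}
\item We let $G_L$ be the set of words of length $L$ which are not almost
periodic, and which have no subword within distance $2\sqrt L$ of the core of a
word of $S_{L'}$, for any $L'\in\Lambda_k$ with $L'<L$.
\item We let $S_L\subset G_L$ be given by Proposition \ref{random}, with $n=n_k$
and $\gamma_0=\gamma_{<L}$.
\end{itemize}
The second step is always possible because of the following lemma.

\begin{lemma}\label{issparse}
At every step the function $\gamma_{<L}$ is sparse. Hence $\gamma$ is sparse.
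\end{lemma}
\begin{proof}
Fix a word $y$, a position $i$ and an integer $k$. We consider only the lengths
in $\Lambda_k$ which have already been treated. We say that an interval $I\ni i$
with such a length is {\em occupied} if $y_I$ is within distance $\sqrt{|I|}$ of a
word of $S_{|I|}$. We claim that the occupied intervals have at most four
different lengths.

Assume by contradiction that there are five. Every interval $I\ni i$ has at
least half of its positions in $(-\infty,i]$ or in $[i,\infty)$. By symmetry we
may suppose that the first case occurs for three occupied intervals
$I_1,I_2,I_3$, with $|I_2|\geq100|I_1|$ and $|I_3|\geq100|I_2|$. Then
\[I_1\cap(-\infty,i]\subset I_2,\qquad I_2\cap(-\infty,i]\subset I_3.\]
If $I_2$ has at least $|I_1|$ positions to the right of $i$, then
$I_1\subset I_2$. Otherwise it has less than $|I_2|/100$ such positions, and the
core of $I_2$ is contained in $I_3$. In both cases an occupied interval $I$
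contains the core of a shorter occupied interval $J$. Then some word of
$S_{|I|}$ has a subword within distance $\sqrt{|I|}+\sqrt{|J|}\leq2\sqrt{|I|}$ of
the core of a word of $S_{|J|}$. This contradicts the definition of $G_{|I|}$,
and the claim is proved.

Now consider the terms of the sum \eqref{sparse} with $|I|\in\Lambda_k$. By the
claim and by (b), those with $d(x,y_I)\leq\sqrt{|I|}$ contribute at most
$160\,\delta_k$. By (c) the others contribute at most
$\delta_k\sum_{L\in\Lambda_k}L^{-1}\leq\delta_k$. Summing over $k$ we get at most
$161\cdot2^{-11}<1/12$. The last assertion follows because \eqref{sparse}
involves only finitely many lengths for each $y$.
\end{proof}

From now on $X$ is the one-dependent process with cylinder probabilities
$P=P_\gamma$. For $L\in\Lambda$ we put $F_L=4^L\one_{S_L}-\one_{G_L}$ and
$B_L=A^L\setminus G_L$.

\begin{proposition}\label{props}
For every $k$ and every $L\in\Lambda_k$ we have
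\[P(B_L)\leq L^{-10}\qquad\text{and}\qquad
4^{n_kL}P(S_L^{n_k})\leq20\,e^{-\delta_kn_k/4}.\]
\end{proposition}
\begin{proof}
By \eqref{entropy}, \eqref{periodic} and (a),
\[P(B_L)\leq L\,(mL)^{2\sqrt L}\Bigl(2^{10L-19L}+
\sum_{L'\in\Lambda_k,\ L'<L}10\cdot2^{18L'-19\cdot0.98L'}\Bigr).\]
There are at most $2^k$ terms in the parentheses, and each is at most
$10\cdot2^{-M_k}$. So the first inequality follows from (M3).

By (b) and (c), the sum in \eqref{side} is at most $40\lambda+1/L\leq1/8$.
Moreover $\Lambda$ does not meet $(L,n_kL]$. Hence Proposition \ref{damp}
applies, and together with (e) it gives the second inequality.
\end{proof}

The following lemma will be used in both the next sections.

\begin{lemma}\label{transfer}
Let $L\in\Lambda_k$. Let $Y$ be a Markov chain on a standard Borel space such
that $(X,Y)$ is stationary, and let $\pi$ be the law of $Y_0$. Let $E$ be an event
such that $E\cap\{X_{[1,L]}=x\}$ is determined by $Y_0,\dots,Y_L$ for every
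$x\in A^L$. Assume that
\begin{equation}\label{small}
\bigl|\EE\bigl[\varphi(Y_0)\,f(X_{[1,L]})\,\one_E\,\psi(Y_L)\bigr]\bigr|\leq\frac1{2L}
\end{equation}
for $f=F_L$ and for $f=\one_{B_L}$, and for all unit vectors
$\varphi,\psi\in L^2(\pi)$. Let $E_b$ be the translate of $E$ by $(b-1)L$. Then
\[\PP(E_1\cap\dots\cap E_{n_k})\leq21\,e^{-\delta_kn_k/4}.\]
\end{lemma}
\begin{proof}
We write $n=n_k$ and we define two operators on $L^2(\pi)$ by
\[K\psi(Y_0)=\EE[\one_E\,\psi(Y_L)\mid Y_0],\qquad
\widetilde K\psi(Y_0)=\EE[4^L\one_{S_L}(X_{[1,L]})\,\one_E\,\psi(Y_L)\mid Y_0].\]
Clearly $\|K\|\leq1$. Since $4^L\one_{S_L}-1=F_L-\one_{B_L}$, hypothesis
\eqref{small} gives $\|\widetilde K-K\|\leq1/L$. Hence by (M2)
\[\|\widetilde K^n-K^n\|\leq(1+1/L)^n-1\leq e^{-\delta_kn/4}.\]
By the Markov property, $\langle1,K^n1\rangle=\PP(E_1\cap\dots\cap E_n)$ and
\[\langle1,\widetilde K^n1\rangle=
4^{nL}\,\PP\bigl(E_1\cap\dots\cap E_n\cap\{X_{[1,nL]}\in S_L^n\}\bigr).\]
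The last quantity is at most $20\,e^{-\delta_kn/4}$ by Proposition \ref{props},
and the lemma follows.
\end{proof}

\section{Markov chains}
In this section we suppose that $X_i=g(Y_i)$, where $Y$ is a stationary Markov
chain with countably many states, and we look for a contradiction. We fix a state
$s$ with $\pi_s=\PP(Y_0=s)>0$. We denote by $\PP_s$ the conditional probability
given $Y_0=s$, and by $T$ the return time of Lemma \ref{kac}.

\begin{lemma}\label{return}
If $k$ is large enough, then $L\,\PP_s(T>L/5)\geq\delta_k/10$ for every
$L\in\Lambda_k$.
\end{lemma}
\begin{proof}
Let $E$ be the event that $Y_t=s$ for some $t\in[2L/5,3L/5]$, and on $E$ let
$\tau$ be the first such $t$. Let us check \eqref{small} for two unit vectors
$\varphi,\psi$.

By the Markov property at time $t$,
\[\EE\bigl[\varphi(Y_0)F_L(X_{[1,L]})\one_{\{\tau=t\}}\psi(Y_L)\bigr]
=\sum_{u\in A^t,\ v\in A^{L-t}}\alpha(u)F_L(uv)\beta(v),\]
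where
\[\alpha(u)=\EE\bigl[\varphi(Y_0);\,X_{[1,t]}=u,\ \tau=t\bigr],\qquad
\beta(v)=\pi_s^{-1}\,\EE\bigl[\psi(Y_L);\,X_{[t+1,L]}=v,\ Y_t=s\bigr].\]
The Cauchy--Schwarz inequality gives
$\alpha(u)^2\leq P(u)\,\EE[\varphi(Y_0)^2;X_{[1,t]}=u]$, and similarly for $\beta$.
By \eqref{entropy} it follows that
\[\sum_u\alpha(u)^2\leq2^{-19t},\qquad\sum_v\beta(v)^2\leq\pi_s^{-2}\,2^{-19(L-t)}.\]
Using (d) and summing over $t$, we see that for $f=F_L$ the left hand side of
\eqref{small} is at most $\pi_s^{-1}L^2\,2^{-L/2}$.

Again by the Markov property,
\[\EE\bigl[\varphi(Y_0)^2\psi(Y_L)^2\one_E\bigr]\leq
\sum_t\pi_s^{-1}\,\EE\bigl[\varphi(Y_0)^2;Y_t=s\bigr]\,
\EE\bigl[\psi(Y_L)^2;Y_t=s\bigr]\leq\frac L{\pi_s}.\]
So, by the Cauchy--Schwarz inequality and Proposition \ref{props}, for
$f=\one_{B_L}$ the left hand side of \eqref{small} is at most
$(L/\pi_s)^{1/2}L^{-5}$. Both bounds are smaller than $1/(2L)$ when $k$ is large.

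Now put $q=\PP_s(T>L/5)$. By Lemma \ref{kac} we have $q\leq1/2$ for large $k$.
Suppose that $Y_0=s$ and that each of the first $n_kL$ excursions from $s$ has
length at most $L/5$. Then all the events $E_1,\dots,E_{n_k}$ occur. Since the
excursions are independent, Lemma \ref{transfer} gives
\[\pi_s\,e^{-2qn_kL}\leq\pi_s(1-q)^{n_kL}\leq21\,e^{-\delta_kn_k/4},\]
that is,
\[qL\geq\frac{\delta_k}8-\frac{\log(21/\pi_s)}{2n_k}.\]
We conclude because $\delta_kn_k\to\infty$.
\end{proof}

\begin{theorem}\label{markov}
The one-dependent process $X$ is not a function of a countable Markov chain.
\end{theorem}
\begin{proof}
Assume that it is. The elements of $\Lambda$ grow at least by a factor $2$, so
the sum of those which are smaller than $5T$ is at most $10\,T$. By Lemma
\ref{kac} we get
\[\sum_{L\in\Lambda}L\,\PP_s(T>L/5)\leq10/\pi_s<\infty.\]
On the other hand this series diverges, by Lemma \ref{return} and \eqref{sums}.
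\end{proof}

\section{The coding radius}
\subsection{The lower bound}
Suppose that $X$ is a finitary factor of an i.i.d.\ sequence $U$, with coding
radius $R$.

\begin{lemma}\label{tail}
If $k$ is large enough, then $L\,\PP(R>L/100)\geq\delta_k/20$ for every
$L\in\Lambda_k$.
\end{lemma}
\begin{proof}
We put $r=L/100$ and
\[Y_i=(U_{i-r},\dots,U_{i+r}),\qquad E=\{R_i\leq r\text{ for all }1\leq i\leq L\}.\]
Then $Y$ is a Markov chain, $(X,Y)$ is stationary, and by Definition \ref{fin}
the events $E\cap\{X_{[1,L]}=x\}$ are determined by $Y_1,\dots,Y_L$. Let us check
\eqref{small}.

Put $t=L/2$. For $u,v\in A^t$ consider the events
\begin{align*}
C_u&=\{X_{[1,t]}=u,\ R_i\leq r\text{ for }1\leq i\leq t\},\\
D_v&=\{X_{[t+1,L]}=v,\ R_i\leq r\text{ for }t<i\leq L\},
\end{align*}
and the random variables $\alpha(u)=\EE[\varphi(Y_0)\one_{C_u}\mid Y_t]$ and
$\beta(v)=\EE[\psi(Y_L)\one_{D_v}\mid Y_t]$. By the Markov property,
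\[\EE\bigl[\varphi(Y_0)F_L(X_{[1,L]})\one_E\,\psi(Y_L)\bigr]
=\EE\sum_{u,v}\alpha(u)F_L(uv)\beta(v).\]
The conditions in $C_u$ which concern the positions $i\leq t-2r-1$ are
independent of $Y_t$. So \eqref{entropy} gives
$\PP(C_u\mid Y_t)\leq2^{-19(t-2r-1)}$, and in the same way
$\PP(D_v\mid Y_t)\leq2^{-19(t-2r)}$. By the Cauchy--Schwarz inequality,
\[\sum_u\alpha(u)^2\leq2^{-19(t-2r-1)}\,\EE[\varphi(Y_0)^2\mid Y_t],\qquad
\sum_v\beta(v)^2\leq2^{-19(t-2r)}\,\EE[\psi(Y_L)^2\mid Y_t].\]
Here $19(t-2r)=9.12\,L$. Using (d), and then the Cauchy--Schwarz inequality with
respect to $Y_t$, we see that for $f=F_L$ the left hand side of \eqref{small} is
at most $L\,2^{10-0.12L}$.

Since $Y_0$ and $Y_L$ are independent, $\EE[\varphi(Y_0)^2\psi(Y_L)^2]=1$. So for
$f=\one_{B_L}$ the left hand side of \eqref{small} is at most
$P(B_L)^{1/2}\leq L^{-5}$. Thus \eqref{small} holds when $k$ is large.

Now put $q=1-\PP(E)$, so that $q\leq L\,\PP(R>r)$. If $q>1/8$ there is nothing to
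prove. Otherwise Lemma \ref{lll} applies, because $E_b$ depends only on the
variables $U_i$ with $(b-1)L-r<i\leq bL+r$. Together with Lemma \ref{transfer} it
gives $e^{-4qn_k}\leq21\,e^{-\delta_kn_k/4}$, that is,
\[q\geq\frac{\delta_k}{16}-\frac{\log21}{4n_k}.\]
We conclude again because $\delta_kn_k\to\infty$.
\end{proof}

\begin{theorem}\label{radius}
In every representation of $X$ as a finitary factor of an i.i.d.\ sequence we
have $\EE R=\infty$, and $\PP(R>r)\geq\varepsilon(r)/r$ for infinitely many $r$.
\end{theorem}
\begin{proof}
As in the proof of Theorem \ref{markov}, we have
\[\sum_{L\in\Lambda}L\,\PP(R>L/100)\leq200\,\EE R,\]
and the series diverges by Lemma \ref{tail} and \eqref{sums}. If $r=L/100$ with
$L\in\Lambda_k$ and $k$ large, then $r\geq M_k$, and Lemma \ref{tail} and (M4)
give $r\,\PP(R>r)\geq\delta_k/2000\geq\varepsilon(r)$.
\end{proof}

Theorems \ref{markov} and \ref{radius} together prove the theorem stated in the
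introduction.

\subsection{The upper bound}
The following coding is a version on $\ZZ$ of the construction of Spinka
in \cite{Sp} (see also \cite{H1}). We include the proof only to show that
Theorem \ref{radius} is sharp.

\begin{proposition}\label{upper}
Every stationary one-dependent process with finitely many values has the law of
a finitary factor of an i.i.d.\ sequence with $\PP(R>r)\leq2/(r+1)$.
\end{proposition}
\begin{proof}
Let $Q$ denote its cylinder probabilities. Let $U_i=(T_i,V_i)$ be independent and
uniform on $[0,1]^2$. Let $J_i$ be the largest interval containing $i$ on which
$T$ attains its maximum at $i$. It is almost surely finite, and each of the two
sides of $J_i\setminus\{i\}$ is empty or of the form $J_j$.

We define the letters $\xi_i$ by induction on $|J_i|$. If $u$ and $v$ are the
words already written on the two sides of $J_i\setminus\{i\}$, we use $V_i$ to
choose $\xi_i=a$ with probability $Q(uav)/(Q(u)Q(v))$. These numbers have sum $1$
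by \eqref{dep}. Given $T$, the words $u$ and $v$ depend on disjoint sets of
variables $V_j$. So by induction $\xi_{J_i}$ has law $Q$ given $T$. Every finite
interval is contained in some $J_i$, hence $\xi$ has the required law.

Let $R$ be the least $r$ such that both $[-r,-1]$ and $[1,r]$ contain a position
$j$ with $T_j>T_0$. This is a coding radius. If $R>r$, then $T_0$ is the maximum
of $T$ on $[-r,0]$ or on $[0,r]$, and each of these events has probability
$1/(r+1)$.
\end{proof}

\section{Some applications}
\subsection{Colourings}
A process is a {\em proper colouring} if consecutive values are almost surely
different. The good properties of the colourings of \cite{HHL} are not shared by
all one-dependent colourings.
\begin{corollary}
There is a stationary one-dependent proper colouring of $\ZZ$, with finitely many
colours, which is neither a function of a countable Markov chain nor a finitary
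factor of an i.i.d.\ sequence with finite mean coding radius.
\end{corollary}
\begin{proof}
Let $C$ be the one-dependent $4$-colouring of \cite{HL}, independent of $X$, and
consider $(X_i,C_i)_{i\in\ZZ}$. A representation of either kind for this process
gives one for $X$.
\end{proof}

\subsection{Higher dimensions}
A random field on $\ZZ^d$ is one-dependent if its restrictions to two sets at
graph distance greater than $1$ are independent. The coding radius is defined as
in Definition \ref{fin}, with balls in place of intervals.
\begin{corollary}
For every $d\geq1$ there is a translation-invariant one-dependent field on
$\ZZ^d$, with finitely many values, such that every finitary coding of it from an
i.i.d.\ field has infinite mean coding radius.
\end{corollary}
\begin{proof}
We put independent copies of $X$ on the lines parallel to the first axis. Given a
coding of this field, let $U_i$ be the collection of the i.i.d.\ variables on the
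hyperplane $\{i\}\times\ZZ^{d-1}$. The copy of $X$ on the first axis is a finitary
factor of $U$ with the same coding radius, and Theorem \ref{radius} applies.
\end{proof}

\begin{remark}
The process $X$ has no forbidden words. In fact, by \eqref{dist}, the conditional
probability of any letter given all the others lies between $3/(4m)$ and
$5/(4m)$. We have not tried to minimize $m$. For an alphabet with two letters the
weights of a given length form a space of dimension one, so our method does not
apply, and we do not know whether there is a two-valued one-dependent example.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AGKV}
Jon Aaronson, David Gilat, Michael Keane and Vincent de Valk, An algebraic
construction of a class of one-dependent processes, Ann. Probab. \textbf{17}
(1989), no.~1, 128--143.

\bibitem{AS}
Noga Alon and Joel H. Spencer, The probabilistic method, third edition, Wiley,
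Hoboken, 2008.

\bibitem{BGM}
Robert M. Burton, Marc Goulet and Ronald Meester, On $1$-dependent processes and
$k$-block factors, Ann. Probab. \textbf{21} (1993), no.~4, 2157--2168.

\bibitem{CG}
Benny Chor and Oded Goldreich, Unbiased bits from sources of weak randomness and
probabilistic communication complexity, SIAM J. Comput. \textbf{17} (1988),
no.~2, 230--261.

\bibitem{H1}
Alexander E. Holroyd, One-dependent coloring by finitary factors, Ann. Inst.
Henri Poincar\'e Probab. Stat. \textbf{53} (2017), no.~2, 753--765.

\bibitem{H2}
Alexander E. Holroyd, Symmetrization for finitely dependent colouring,
arXiv:2305.13980 (2023).

\bibitem{HHL}
Alexander E. Holroyd, Tom Hutchcroft and Avi Levy, Mallows permutations and
finite dependence, Ann. Probab. \textbf{48} (2020), no.~1, 343--379.

\bibitem{HL}
Alexander E. Holroyd and Thomas M. Liggett, Finitely dependent coloring, Forum
Math. Pi \textbf{4} (2016), e9.

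\bibitem{Sm}
Meir Smorodinsky, Finitary isomorphism of $m$-dependent processes, Symbolic
dynamics and its applications, Contemp. Math., vol. 135, Amer. Math. Soc.,
Providence, 1992, pp.~373--376.

\bibitem{SW}
Roland Speicher and Reza Woroudi, Boolean convolution, Free probability theory,
Fields Inst. Commun., vol. 12, Amer. Math. Soc., Providence, 1997, pp.~267--279.

\bibitem{Sp}
Yinon Spinka, Finitely dependent processes are finitary, Ann. Probab.
\textbf{48} (2020), no.~4, 2088--2117.

\bibitem{dV}
Vincent de Valk, Hilbert space representations of $m$-dependent processes, Ann.
Probab. \textbf{21} (1993), no.~3, 1550--1570.

\end{thebibliography}
\end{document}
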